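# Optimal joint measurements of time of arrival and energy with non-negative energy readings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Arthurs and Kelly measurement of energy and time of arrival (TOA) is examined when the energy pointer, like the energy itself, cannot take negative values. If the energy reading is unbiased, the product of the maximal root mean square errors is shown to be at least $3\hbar/2$, three times the standard bound. This holds for every joint measurement, time covariant or not. A model is constructed that attains the bound in every state, with a positive, normalized and time covariant distribution. When the squared energy and time errors scale as $E^{\gamma}$ and $E^{-\gamma}$, the optimal product is $\hbar\max(1/2,\,3/2-\gamma)$. A small bias, $\beta$ times the energy error, lowers the constant $3/2$ by only $(2\pi^2/3)/\ln^2\beta$ to leading order. Finally, non-negative unbiased readings of bounded error force a distortion of the TOA marginal: it cannot be Kijowski's distribution convolved with a noise of finite variance.

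## I. INTRODUCTION

The model of Arthurs and Kelly [1] shows that position and momentum can be recorded together if some noise is accepted in both pointers. The root mean square (rms) errors satisfy

$$\epsilon_x\,\epsilon_p\ge\hbar/2, \tag{1}$$

and as a result the spreads of the two pointers have a product of at least $\hbar$. Arthurs and Goodman [2], Ishikawa and Ozawa [3] extended (1) to general unbiased measurements. Appleby [4] removed the assumption of unbiasedness by maximizing each error over the states of the particle. The same constant appears when the errors are distances between distributions [5].

Baute, Egusquiza, Muga and Sala-Mayato [6] carried the model over to the energy and the time of arrival of a free particle. They obtained a positive, normalized and time covariant TOA distribution, related to the ideal one of Kijowski [7]. They noted that the energy pointer may range over the whole line or over the positive half line. They worked out the first option, which produces negative energy readings, and expected the second to need few changes. The accuracy attainable with either was not determined.

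The lower bound of the energy is known to affect *preparation* uncertainties. It limits the product of the time spread and the mean energy [8,9]. On the half line it gives $\langle x^2\rangle\langle p^2\rangle\ge 9\hbar^2/4$, see e.g. [10], a statement about single states that is different from (2) below in spite of the common constant. For *measurement* uncertainties, Lahti, Pellonpää and Schultz [11] bounded the joint errors of number and phase by admitting negative number readings, and asked whether excluding them makes a difference. Optimal time-frequency measurements in a finite time window are studied in [12]. In statistics it is known that unbiasedness may conflict with keeping an estimator inside the range of the parameter [13]. To our knowledge, no bound better than $\hbar/2$ has been given for energy and time with non-negative readings.

We find that the two options of [6] are quite different. Every joint measurement with finite errors and non-negative, unbiased energy readings satisfies

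$$\epsilon_E\,\epsilon_T\ge 3\hbar/2, \tag{2}$$

and equality can be reached. More generally, if the errors are measured relative to $E^{\gamma/2}$ and $E^{-\gamma/2}$, with $\gamma\ge0$, then

$$\min\ \epsilon_E\,\epsilon_T=\hbar\,\max\left(\tfrac12,\ \tfrac32-\gamma\right). \tag{3}$$

The effect survives a small bias. Let $\hbar C(\beta)$ be the infimum of $\epsilon_E\epsilon_T$, for $\gamma=0$, when the readings are non-negative and their bias is at most $\beta\epsilon_E$. Then

$$C(\beta)=\frac32-\frac{2\pi^2/3+o(1)}{\ln^2\beta},\qquad \beta\to0 . \tag{4}$$

In Sec. II we define the errors and describe a convenient class of measurements. Section III contains the optimal model. In Sec. IV we prove (2) and (3), and in Sec. V we prove (4). Section VI deals with the distortion of Kijowski's distribution. Two calculations are left for the appendices. We put $\hbar=1$ in the derivations.

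## II. JOINT MEASUREMENTS OF ENERGY AND TIME OF ARRIVAL

In the energy representation a state is a function $\psi_\alpha(E)$, where $E>0$ and $\alpha=\pm$ is the sign of the momentum. We write $|\psi|^2=\sum_\alpha|\psi_\alpha|^2$. The time operator of Aharonov and Bohm [14] is $\hat T=-i\partial_E$, and Kijowski's distribution is

$$\Pi_K(T)=\frac1{2\pi}\sum_\alpha\left|\int_0^\infty dE\,e^{-iET}\psi_\alpha(E)\right|^2 . \tag{5}$$

Let $\mathcal D$ be the space of smooth wave functions with compact support in $(0,\infty)$.

### A. Errors and bias

A joint measurement consists of an isometry $W$ from the particle's Hilbert space into another Hilbert space, and two self-adjoint pointers $\hat\mu_E,\hat\mu_T$ on the latter with commuting spectral projectors. In a measurement model, $W\psi=\hat U(\psi\otimes\psi_{ap})$. By Naimark's theorem [15] every positive operator valued measure on the energy-time plane has this form, so mixed apparatus states and pointers that are not self-adjoint are also covered.

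We define the errors by

$$\epsilon_E=\sup_{\psi}\frac{\|(\hat\mu_EW-W\hat E)\psi\|}{\|\hat E^{\gamma/2}\psi\|},\qquad
\epsilon_T=\sup_{\psi}\frac{\|(\hat\mu_TW-W\hat T)\psi\|}{\|\hat E^{-\gamma/2}\psi\|}, \tag{6}$$

where $0\ne\psi\in\mathcal D$. An error is infinite if some $W\psi$ lies outside the domain of the pointer. *We take $\gamma=0$ unless otherwise stated.* The quantities (6) are then Appleby's maximal rms errors of retrodiction [4]. A positive $\gamma$ describes an apparatus whose energy resolution becomes finer at low energies.

The energy bias is

$$b=\sup_{\psi\in\mathcal D,\ \|\psi\|=1}\big|\langle W\psi|\hat\mu_E|W\psi\rangle-\langle\psi|\hat E|\psi\rangle\big| . \tag{7}$$

The readings are *unbiased* if $b=0$. They are *non-negative* if $\mu_E\ge0$ with probability one in every state $W\psi$. The lower bounds will require neither time covariance nor an unbiased time pointer.

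### B. Apparatus controlled by the energy

All our examples have the following structure. An interaction that commutes with $\hat E$ brings the apparatus to a unit vector $\phi_E$, which is real and locally Lipschitz in $E$. An apparatus observable $\hat Y$ is then read, and the ideal TOA measurement (5) is made on the particle. In the notation above,

$$(W\psi)_\alpha(E)=\Theta(E)\,\psi_\alpha(E)\,\phi_E,\qquad \hat\mu_E=\hat Y,\qquad \hat\mu_T=-i\partial_E , \tag{8}$$

where $E$ now runs over the whole line, so that $\hat\mu_T$ is self-adjoint.

The joint distribution is positive and normalized. It is also time covariant. Indeed, free evolution multiplies $W\psi$ by $e^{-iEt}$, which shifts $\mu_T$ by $-t$ and commutes with $\hat Y$.

From (8),

$$\begin{aligned}
\|(\hat\mu_EW-W\hat E)\psi\|^2&=\int dE\,|\psi|^2\,V(E), & V(E)&=\|(\hat Y-E)\phi_E\|^2,\\
\|(\hat\mu_TW-W\hat T)\psi\|^2&=\int dE\,|\psi|^2\,N(E), & N(E)&=\|\partial_E\phi_E\|^2 .
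\end{aligned} \tag{9}$$

The time reading is unbiased because $\langle\phi_E|\partial_E\phi_E\rangle=0$. Its distribution is

$$\Pi(T)=\frac1{2\pi}\sum_\alpha\int_0^\infty\!\!\int_0^\infty dE\,dE'\,e^{-iT(E-E')}\,\psi_\alpha(E)\psi_\alpha^*(E')\,K(E,E'), \tag{10}$$

with $K(E,E')=\langle\phi_{E'}|\phi_E\rangle$. This is a convolution of $\Pi_K$ when $K$ depends only on $E-E'$.

For example, let $\phi_E(y)\propto\exp[-(y-E)^2/4\epsilon^2]$ and $\hat Y=y$. Then $V=\epsilon^2$ and $N=1/4\epsilon^2$. The error product is $1/2$, but negative readings occur. Replacing $y$ by $\max(y,0)$ removes them and leaves the maximal errors unchanged, at the cost of a bias $b=\epsilon/\sqrt{2\pi}$. The question is what happens when both defects are to be avoided.

## III. AN OPTIMAL MODEL WITH NON-NEGATIVE READINGS

Take as the apparatus a boson field, initially in its vacuum, with modes labelled by their energy $y>0$. The pointer is the field energy,
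$$\hat Y=\int_0^\infty dy\,y\,\hat a^\dagger(y)\hat a(y)\ge0 .$$
For real functions $f_E(y)$, the impulsive interaction

$$\hat H=i\,\delta(t)\,\big[\hat a^\dagger(f_{\hat E})-\hat a(f_{\hat E})\big] \tag{11}$$

produces the coherent state $\phi_E$ of amplitude $f_E$. The standard formulae for coherent states give

$$\begin{gathered}
\langle\hat Y\rangle=\int dy\,yf_E^2,\qquad (\Delta Y)^2=\int dy\,y^2f_E^2,\\
K(E,E')=e^{-\|f_E-f_{E'}\|^2/2},\qquad N=\|\partial_Ef_E\|^2 .
\end{gathered} \tag{12}$$

We choose, for any $k>0$,

$$f_E(y)=2k^{3/2}E^2\,y^{1/2}\,e^{-kEy}. \tag{13}$$

The integrals of $f_E^2$, $yf_E^2$ and $y^2f_E^2$ are $kE^2$, $E$ and $3/2k$, respectively. In particular, the reading is unbiased. Since $\partial_Ef_E=(2/E-ky)f_E$,

$$V(E)=\frac{3}{2k},\qquad N(E)=4k-4k+\frac{3k}{2}=\frac{3k}2 . \tag{14}$$

Thus *both rms errors are the same in all states, and their product is $3/2$.* Varying $k$ gives every pair of errors with this product.

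The TOA marginal is also explicit. Using $\langle f_E|f_{E'}\rangle=4kE^2E'^2/(E+E')^2$ in (12), we find

$$K(E,E')=\exp\left\{-\frac{\epsilon_T^2}{2}\,(E-E')^2\left[1-\frac13\left(\frac{E-E'}{E+E'}\right)^2\right]\right\}. \tag{15}$$

This is a Gaussian smoothing of Kijowski's distribution, with a correction of fourth order in $E-E'$.

The model shows where the factor three comes from. At low energy the pointer nearly always reads zero. With probability about $kE^2$ it registers one quantum, of mean energy $1/kE$. As $E$ grows, these events become more frequent and their size decreases. The two effects contribute $+2$ and $-1$ to $d\langle\hat Y\rangle/dE=1$. Both disturb the time, however, and they add up in the error product, which is $(2+1)/2$. We show next that no apparatus does better.

## IV. LOWER BOUNDS FOR THE ERRORS

In this section the measurement is arbitrary, $\gamma\ge0$, and both errors (6) are finite.

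### A. Displaced wave packets

Let $\psi\in\mathcal D$ be normalized and supported in $(0,\zeta)$. For $\theta\ge0$ put $\psi_\theta(E)=\psi(E-\theta)$, so that $\partial_\theta\psi_\theta=-i\hat T\psi_\theta$. Define

$$\Phi_\theta=e^{i\theta\hat\mu_T}\,W\psi_\theta . \tag{16}$$

Since $W\psi_\theta$ is in the domain of $\hat\mu_T$, this vector is differentiable, and
$$\partial_\theta\Phi_\theta=ie^{i\theta\hat\mu_T}(\hat\mu_TW-W\hat T)\psi_\theta .$$
Hence $\|\partial_\theta\Phi_\theta\|\le\epsilon_T\theta^{-\gamma/2}$.

The pointers commute, so the energy reading $y$ has the same distribution $P_\theta$ in $\Phi_\theta$ as in $W\psi_\theta$. This distribution is continuous in $\theta$ in total variation. All the $P_\theta$ therefore have densities $u_\theta^2$, with $u_\theta\ge0$, with respect to $\nu=\sum_j2^{-j}P_{\theta_j}$, where $\{\theta_j\}$ is a dense sequence. The Schwarz inequality, applied to the spectral measure of $\hat\mu_E$, gives $|\langle\Phi_\theta|\Phi_{\theta'}\rangle|\le\int u_\theta u_{\theta'}\,d\nu$. Consequently
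$$\|u_\theta-u_{\theta'}\|\le\|\Phi_\theta-\Phi_{\theta'}\| ,$$
with the left side taken in the real space $L^2(\nu)$.

Let $\bar y_\theta$ be the mean of $P_\theta$, and denote $\theta$ derivatives by a prime. The definitions (6) and (7) yield

$$\|u_\theta'\|\le\epsilon_T\,\theta^{-\gamma/2},\qquad
\|(y-\theta)u_\theta\|\le\epsilon_E(\theta+\zeta)^{\gamma/2}+\zeta,\qquad
|\bar y_\theta-\theta|\le b+\zeta . \tag{17}$$

Derivatives are understood almost everywhere. They exist because a locally Lipschitz curve in a Hilbert space is differentiable almost everywhere.

We shall use the following fact twice. If $z_\theta$ is locally Lipschitz and $\|yz_\theta\|$ is locally bounded, then $\langle z_\theta|yz_\theta\rangle$ is locally Lipschitz, with derivative $2\langle z_\theta'|yz_\theta\rangle$. This holds because its increment is $\langle z_\theta-z_{\theta'}|y(z_\theta+z_{\theta'})\rangle$ and $yz_\theta$ is weakly continuous.

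Taking $z=u$ and using $\langle u'|u\rangle=0$ gives the Cramér–Rao inequality,

$$|\bar y_\theta'|\le2\,\|u_\theta'\|\,\|(y-\theta)u_\theta\| . \tag{18}$$

If $b=0$, then $\bar y_\theta'=1$, and letting $\zeta\to0$ we obtain $\epsilon_E\epsilon_T\ge1/2$ for every $\gamma$. For $\gamma=0$ this holds whatever the bias. Indeed $b\le\epsilon_E$, so it suffices to integrate (18) over a long interval, as in [4].

### B. The threshold inequality

To improve on (18) we remove from $u_\theta$ the part that is already present at threshold. Let $0\le\gamma<1$ and set

$$v_\theta=\max(u_\theta-u_0,\,0),\qquad A=\|v_\theta\|^2,\qquad M=\langle v_\theta|yv_\theta\rangle .$$

Taking the positive part does not increase distances, and $0\le v_\theta\le u_\theta$. Hence (17) implies

$$\|v_\theta'\|\le\epsilon_T\theta^{-\gamma/2},\qquad
A\le\frac{\epsilon_T^2\,\theta^{2-\gamma}}{(1-\gamma/2)^2},\qquad
\|yv_\theta\|\le\theta+\zeta+\epsilon_E(\theta+\zeta)^{\gamma/2}. \tag{19}$$

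Moreover $0\le u_\theta^2-v_\theta^2\le2u_0u_\theta$. For non-negative readings this gives

$$|\bar y_\theta-M|\le2\int|y|\,u_0u_\theta\,d\nu\le2\sqrt{\bar y_0\,\bar y_\theta}. \tag{20}$$

This is the only place in the present section where the sign of the readings is used.

We now introduce $s=\ln\theta$, denote $d/ds$ by a dot, and define

$$a=\theta^{\gamma-2}A,\qquad g=M/\theta,\qquad R=\theta^{-\gamma}\|yv_\theta\|^2 .$$

For any real $k$ and $c$,

$$\begin{aligned}
0&\le\theta^\gamma\,\Big\|v_\theta'+k\theta^{-\gamma}yv_\theta-\frac c\theta v_\theta\Big\|^2\\
&=\theta^\gamma\|v_\theta'\|^2+k^2R+c^2a+kM'-c\,\theta^{\gamma-1}A'-2kc\,g .
\end{aligned}$$

Here $M'=g+\dot g$ and $\theta^{\gamma-1}A'=\dot a+(2-\gamma)a$. Therefore

$$\epsilon_T^2+k^2R\ \ge\ k(2c-1)\,g-k\dot g+c\,\dot a+c\,(2-\gamma-c)\,a . \tag{21}$$

This holds pointwise, so $k$ and $c$ may depend on $s$. We shall integrate it against a weight, as is done with information inequalities in estimation theory [16].

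Suppose that $b=0$. Choose $c=2-\gamma$, which cancels the last term, and a constant $k>0$. Integrate (21) over $-S\le s\le0$ and let $\zeta\to0$ at fixed $S$. By (17) and (20), $g\to1$ uniformly on this interval, so the integral of $\dot g$ tends to zero. By (19), $0\le a\le4\epsilon_T^2$, so the integral of $c\dot a$ is at least $-8\epsilon_T^2$. Using (19) also for $R$, we get

$$\epsilon_T^2\,S+k^2\int_{-S}^0ds\,\big(\epsilon_E+e^{(1-\gamma/2)s}\big)^2\ \ge\ k(3-2\gamma)\,S-8\epsilon_T^2 .$$

Dividing by $S$ and letting $S\to\infty$ gives $\epsilon_T^2+k^2\epsilon_E^2\ge k(3-2\gamma)$ for all $k>0$. Neither error can therefore vanish, and the choice $k=\epsilon_T/\epsilon_E$ yields

$$\epsilon_E\,\epsilon_T\ge\tfrac32-\gamma . \tag{22}$$

For $\gamma=0$ this is (2), and the model of Sec. III is optimal.

There is a consequence for the observed spreads. Suppose that both pointers are unbiased and that their rms errors do not depend on the state, as in the original model [1]. Then $(\Delta\mu_E)^2=(\Delta E)^2+\epsilon_E^2$, and similarly for the time. For non-negative readings and states in $\mathcal D$, the Schwarz inequality gives

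$$\Delta\mu_E\,\Delta\mu_T\ \ge\ \Delta E\,\Delta T+\epsilon_E\epsilon_T\ \ge\ 2\hbar . \tag{23}$$

This is twice the bound of Arthurs and Kelly. It is approached in the model of Sec. III by nearly Gaussian packets of high energy with $\Delta E/\Delta T=\epsilon_E/\epsilon_T$.

### C. Resolution depending on the energy

The lower bound in (3) follows from (18) and (22). It remains to attain it for $\gamma>0$.

For $0<\gamma<1$ we use (11) with $f_E^2=\lambda\,G_{\ell,n}$, where $G_{\ell,n}$ is the gamma density of mean $\ell$ and shape $n$ (Appendix A). We take

$$\lambda=kE^{2-\gamma},\qquad \ell=\frac E\lambda,\qquad n=\frac{2-\gamma}{1-\gamma}.$$

For $\gamma=0$ this reduces to (13). The mean reading is $\lambda\ell=E$. From (12) and (A1),

$$\begin{aligned}
V&=\lambda\ell^2\Big(1+\frac1n\Big)=\frac{3-2\gamma}{k(2-\gamma)}\,E^{\gamma},\\
N&=\frac\lambda4\left[\Big(\frac{\partial_E\lambda}{\lambda}\Big)^2+n\Big(\frac{\partial_E\ell}{\ell}\Big)^2\right]=\frac k4\,(2-\gamma)(3-2\gamma)\,E^{-\gamma}.
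\end{aligned} \tag{24}$$

Hence $\epsilon_E\epsilon_T=3/2-\gamma$.

For $\gamma\ge1$ we use a known result on the Tweedie distributions [17]. For each such $\gamma$ there is a natural exponential family of laws on $[0,\infty)$ whose mean $E$ ranges over $(0,\infty)$ and whose variance $V$ is proportional to $E^\gamma$. As in any natural exponential family, the Fisher information for the mean is $1/V$. Taking $\phi_E$ to be the square root of the density and $\hat Y=y$ gives $N=1/4V$. The error product is then $1/2$, which completes the proof of (3).

It is also known that no such family exists for $0<\gamma<1$ [17]. Equation (22) measures the resulting loss. In this range it holds even if negative readings are allowed, because the middle term of (20) is at most $2\|yu_0\|\le2(\zeta+\epsilon_E\zeta^{\gamma/2})$, which still tends to zero.

## V. MEASUREMENTS WITH A SMALL BIAS

A real apparatus is never exactly unbiased, so we ask how fast the factor three is lost. Let $\gamma=0$. We have shown that $C(0)=3/2$. The clipped Gaussian of Sec. II B and (18) show that $C(\beta)=1/2$ for $\beta\ge1/\sqrt{2\pi}$. We now consider large $L=\ln(1/\beta)$. All the $O$ symbols in this section have absolute constants.

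Choose the unit of energy so that $\epsilon_E=1$. This is possible because $\epsilon_E=0$ would imply $b=0$, which (22) excludes. For a lower bound we may assume $\epsilon_T\le3/2$. Take $\zeta=\beta$, and restrict $s$ to the interval between
$$s_0=-L+6\ln L\qquad\text{and}\qquad s_1=-3\ln L .$$
There $\beta/\theta\le L^{-6}$ and $\theta\le L^{-3}$. Equations (17), (19) and (20) then give

$$g=1+O(L^{-3}),\qquad R\le1+O(L^{-3}),\qquad 0\le a\le9/4 . \tag{25}$$

Define

$$\omega=\frac{\pi}{s_1-s_0+4},\qquad h(s)=\sin^2\omega(s-s_0+2),\qquad \chi=\frac{\dot h}{h}.$$

The function $h$ is even about the midpoint of the interval, and $\chi$ is odd. Also $|\chi|\le2/d\le1$, where $d\ge2$ is the distance from $s$ to the nearest zero of $h$.

In (21) choose $c=2-\chi$ and $k=c-1/2$, and multiply by $w=h/c>0$. The terms containing $a$ combine into the derivative of $ha$. Integration over $[s_0,s_1]$ gives

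$$\epsilon_T^2\int w\ \ge\ \int wk^2\,(2g-R)-\int wk\,\dot g+\big[ha\big]_{s_0}^{s_1}. \tag{26}$$

The last term is $O(L^{-2})$, since $h=\sin^22\omega$ at both ends. The function $wk=h-w/2$ and its derivative are bounded, because $h\dot c=2\omega^2$ and $1\le c\le3$. Writing $\dot g$ as the derivative of $g-1$ and integrating by parts shows that the middle term is also $O(L^{-2})$. Finally, $\int h\chi=0$ implies
$$\int wk^2=\int h+\tfrac14\int w .$$
Since $\int w$ is of order $L$, (25) and (26) lead to

$$\epsilon_T^2\ \ge\ \frac14+\frac{\int h}{\int w}-O(L^{-3}). \tag{27}$$

By the symmetry about the midpoint,

$$\int w=\int\frac{2h}{4-\chi^2}\le\int h\Big(\frac12+\frac{\chi^2}8+\frac{\chi^4}{24}\Big).$$

Now $\int h=\pi/2\omega-O(\omega^2)$ and $h\chi^2=4\omega^2(1-h)$. It follows that $\int h\chi^2\le2\pi\omega$ and $\int h\chi^4\le4\omega^2\int\chi^2\le16\omega^2$. Thus
$$\int w\le\frac{\pi}{4\omega}(1+\omega^2)+O(\omega^2),$$
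and (27) becomes $\epsilon_T^2\ge9/4-2\omega^2-O(L^{-3})$. Substituting the value of $\omega$,

$$C(\beta)\ \ge\ \frac32-\frac{2\pi^2}{3L^2}-O\!\left(\frac{\ln L}{L^3}\right). \tag{28}$$

Appendix B constructs covariant measurements that reach the coefficient $2\pi^2/3$, and this establishes (4). Adding a constant to the pointer shows that the same asymptotic law holds for unbiased measurements whose readings may go down to $-\beta\epsilon_E$.

## VI. DISTORTION OF KIJOWSKI'S DISTRIBUTION

The kernel (15) is not a function of $E-E'$ alone. We now ask whether another apparatus could avoid this distortion.

### A. Readings on the whole line

The joint distribution obtained in Sec. V of [6] can be written as

$$\rho(\mu_E,\mu_T)=\frac1{2\pi}\sum_\alpha\int_0^\infty dE\,\left|\int_0^EdE'\,e^{-i\mu_TE'}\,\psi_{ap}(\mu_E-E',\mu_E-E)\,\psi_\alpha(E')\right|^2 .$$

Its TOA marginal is described there as distorted, but it is in fact an exact convolution. To see this, use $x=\mu_E-E$ instead of $E$ as an integration variable, and put $\tilde\psi(z,x)=\Theta(z-x)\psi_{ap}(z,x)$. The step function enforces $E'<E$, and $E>0$ is then automatic. Integration over $\mu_E$ gives (10), with

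$$K(E',E'')=\int_{-\infty}^\infty\!\int_{-\infty}^\infty d\mu_E\,dx\ \tilde\psi(\mu_E-E',x)\,\tilde\psi^*(\mu_E-E'',x).$$

This depends only on $E'-E''$.

### B. Non-negative readings

Suppose now that the readings are non-negative and unbiased, with $\epsilon_E<\infty$. Suppose also that the TOA marginal is $\Pi_K*\sigma$ in every state, for a fixed probability measure $\sigma$ with finite second moment $D^2$. We shall reach a contradiction.

The characteristic function of $\Pi_K$ at the point $\tau$ is $\sum_\alpha\int dE\,\psi_\alpha^*(E)\psi_\alpha(E+\tau)$. By polarization, the vectors (16) therefore satisfy

$$\langle\Phi_{\theta'}|\Phi_\theta\rangle=\int e^{i(\theta-\theta')x}\,\sigma(dx).$$

They have the same scalar products as the functions $e^{i\theta x}$ in $L^2(\sigma)$. Consequently, for $0<t<\theta$,

$$\|\Phi_t-\Phi_0\|\le Dt,\qquad
\left\|\frac{\Phi_t-\Phi_0}{t}-\frac{\Phi_\theta-\Phi_0}{\theta}\right\|\le o_\theta . \tag{29}$$

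Here $o_\theta$ does not depend on $t$ or on the packet $\psi$, and it tends to zero with $\theta$ by dominated convergence.

Let $\hat Q$ be the spectral projector of $\hat\mu_E$ for readings above $\Lambda>0$. Markov's inequality gives $\|\hat Q\Phi_\theta\|^2\le(\theta+\zeta)/\Lambda$ and $\|\hat Q\Phi_0\|^2\le\zeta/\Lambda$. Together with (29), this yields

$$\limsup_{\zeta\to0}\|\hat Q\Phi_t\|\le t\,\big[o_\theta+(\Lambda\theta)^{-1/2}\big].$$

We split the mean reading in $\Phi_t$, which is at least $t$, into two parts. By (29), the readings up to $\Lambda$ contribute at most $(\zeta^{1/2}+\Lambda^{1/2}Dt)^2$. By (17), those above $\Lambda$ contribute at most $(\epsilon_E+t+\zeta)\|\hat Q\Phi_t\|$. Letting $\zeta\to0$ and dividing by $t$,

$$1\le\Lambda D^2t+(\epsilon_E+t)\,\big[o_\theta+(\Lambda\theta)^{-1/2}\big]. \tag{30}$$

The right side tends to zero when we take, in this order, $t\to0$, $\Lambda\to\infty$ and $\theta\to0$. This is the contradiction. *With non-negative unbiased readings of finite maximal error, the TOA marginal cannot be a convolution of $\Pi_K$ with a noise of finite variance.*

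The condition of finite variance is needed. Let $\phi_E(y)$ be the indicator function of $[E,E+1]$, and let $\hat Y$ be the integer part of $y$. The reading is non-negative and unbiased, with $V\le1/4$, and $K=\max(1-|E-E'|,0)$. The marginal is then a convolution with Fejér's kernel, whose variance is infinite.

## VII. DISCUSSION

The range of the energy pointer changes the optimal accuracy of a joint measurement of energy and time of arrival. On the whole line, an unbiased pointer allows an error product $\hbar/2$ and an undistorted marginal. On the half line, the best product is $3\hbar/2$, and at finite errors the marginal cannot be a mere convolution. The model (11), (13) attains this limit and keeps the positivity, normalization and covariance obtained in [6].

The derivations use only the representation of the pair as multiplication and differentiation on a half line. They apply equally to position and momentum on a half line, to a radial coordinate and its momentum, and to the frequency and detection time of a single photon.

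The bound concerns maximal errors, and it is enforced by states whose energy is small compared with $\epsilon_E$. It does not prevent an apparatus from approaching $\hbar/2$ when it is used only at much higher energies. It is also specific to the rms errors (6), and we make no corresponding claim for the distances between distributions used in [5,11]. The function $C(\beta)$ remains undetermined between the asymptotic regime (4) and the value $\beta=1/\sqrt{2\pi}$. Finally, our interactions are impulsive, like those of [1,6]. The lower bounds apply to detectors that operate continuously as well, but we have not shown that such a detector can attain them.

## APPENDIX A: GAMMA DENSITIES

The density
$$G_{\ell,n}(y)=\frac{(n/\ell)^n\,y^{n-1}e^{-ny/\ell}}{\Gamma(n)}$$
has mean $\ell$ and variance $\ell^2/n$. Its Fisher matrix in the parameters $(\ell,n)$ is diagonal, with entries $n/\ell^2$ and $\sum_{j\ge0}(n+j)^{-2}-1/n$. Comparing the sum with an integral shows that the second entry is at most $1/n^2$. If $\ell$ and $n$ depend on a parameter, then

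$$4\,\big\|\big(G_{\ell,n}^{1/2}\big)'\big\|^2\le n\,(\ell'/\ell)^2+(n'/n)^2 , \tag{A1}$$

with equality when $n$ is constant.

## APPENDIX B: NEARLY OPTIMAL MEASUREMENTS WITH A SMALL BIAS

Fix $0<\tau<1$, and let $L=\ln(1/\beta)$ be large. The $O$ symbols may now depend on $\tau$. Put $\theta=E+\beta$, $s=\ln\theta>-L$ and $\omega=(1-\tau)\pi/L$. Define

$$\xi(s)=-\frac{2\omega}3\tan\omega\Big(s+\frac L2\Big)\quad\text{for }-L\le s\le0,\qquad \xi(s)=\xi(0)\quad\text{for }s>0 .$$

Then $\xi=O(L^{-1})$ and $\dot\xi=O(L^{-2})$. For $s<0$,

$$12\xi^2+8\dot\xi=-\tfrac{16}{3}\,\omega^2 . \tag{B1}$$

We also set

$$\lambda=\theta^2(1+\xi),\qquad z=\frac1{1+\lambda},\qquad q=1-z,\qquad \ell=\frac\theta q,\qquad n=\frac{n_0}z,\qquad n_0=\frac2{1+3\xi}.$$

In (8) take $\phi_E=\sqrt z\oplus\sqrt{q\,G_{\ell,n}}$ in $\mathbb C\oplus L^2(0,\infty)$, with $\hat Y=0\oplus y$. The reading is non-negative and has mean $q\ell=\theta$. Its variance is

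$$\frac{\theta^2z}{q}+\frac{q\ell^2}{n}=\frac{\theta^2}{\lambda}\Big(1+\frac1{n_0}\Big)=\frac32 .$$

Hence $\epsilon_E^2=3/2+\beta^2$ and $b=\beta\le\beta\epsilon_E$.

To estimate the time error, write $r=\dot\lambda/\lambda=2+\dot\xi/(1+\xi)$. Then

$$\dot q=rqz,\qquad \frac{q}{\theta^2}=z(1+\xi),\qquad \frac{\dot\ell}{\ell}=1-rz,\qquad \frac{\dot n}{n}=rq-\frac{3\dot\xi}{1+3\xi}.$$

We have $4N=q'^2/(qz)+4q\,\|(G_{\ell,n}^{1/2})'\|^2$. By (A1), $4N\le F$, where

$$F(z,\xi,\dot\xi)=(1+\xi)\left\{r^2z^2+n_0(1-rz)^2+z\left[r(1-z)-\frac{3\dot\xi}{1+3\xi}\right]^2\right\}. \tag{B2}$$

Direct expansion gives

$$\begin{aligned}
F(z,0,0)&=6-4(1+z)^2(1-z),\\
F(1,\xi,\dot\xi)&=6+12\xi^2+8\dot\xi+O(L^{-3}).
\end{aligned}$$

The function $F$ is a polynomial in $z$ whose coefficients are smooth near $\xi=\dot\xi=0$. The quotient $[F(1,\xi,\dot\xi)-F(z,\xi,\dot\xi)]/(1-z)$ is therefore jointly continuous. At $\xi=\dot\xi=0$ it equals $4(1+z)^2$, so for large $L$ it exceeds $3$ on all of $0\le z\le1$. It follows that

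$$4N\le6+12\xi^2+8\dot\xi-3q+O(L^{-3}).$$

For $s<0$, (B1) gives $4N\le6-16\omega^2/3+O(L^{-3})$. For $s>0$ we have $\lambda\ge1/2$, so $q\ge1/3$ and $4N\le5+O(L^{-2})$. Thus $\epsilon_T^2\le3/2-4\omega^2/3+O(L^{-3})$, and

$$C(\beta)\le\epsilon_E\epsilon_T\le\frac32-\frac{2\pi^2(1-\tau)^2}{3L^2}+O(L^{-3}).$$

Since $\tau$ can be arbitrarily small, this matches (28).
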